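# Full Abstraction for Distributed Systems with Weak Recovery: A Correction and a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabbretti, Lanese and Stefani introduced DπFR, a distributed π-calculus with crashes and recovery, and stated that its weak barbed congruence coincides with the weak bisimilarity of a labeled transition system. We show that this statement is false: neither relation contains the other. We then correct the labeled side, leaving the calculus and the congruence untouched, and give a short proof of full abstraction for all closed well-formed systems. The proof rests on the fact that the status of a location only moves forward. Equivalent systems therefore agree on all statuses, and a test can certify its success by creating a location. A single probe then handles nearly all labels, with no success and failure barbs and no extrusion lemma.

## 1. Introduction

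**Goal and motivations.** A node that crashes and restarts keeps its name, but its peers may go on addressing its former self. The calculus DπFR of Fabbretti, Lanese and Stefani [FLS25] models this with incarnation numbers and local views. Their main theorem (Full Abstraction, Section 4.3) states that weak barbed congruence equals weak bisimilarity. Our goal is a simple proof of this characterization.

The theorem cannot be proved as published, because **both inclusions are false**. A context can change what a running location believes, while no published label can. Conversely, one published label reads a belief that contexts may be unable to observe. What we prove is therefore a corrected theorem. It concerns the same calculus, the same systems and the same congruence. Only the labeled side changes.

**Approach and contributions.** We replace the label that reads a view by labels for the three ways in which a context acts on views: forgetting, spawning and supplying a message. We also let bisimulations remember which names have been extruded.

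The proof is organized around one observation. The status of a location advances through

$$0\prec 1\prec -1\prec 2\prec -2\prec\cdots$$

(absent, first incarnation alive, first incarnation dead, and so on) and never goes back. Hence equivalent systems have equal statuses at every moment, with no silent steps needed to reconcile them. The table compares the resulting argument with that of [FLS25, Appendix C].

| | [FLS25] | This paper |
|---|---|---|
| Analysis of transitions | inductions on derivations | one or two acting components |
| Evidence that a test has run | a pair of barbs | creation of one location |
| Tests | a separate argument per label | one probe, three short cases |
| Traces of a test | removed by cancellation lemmas | reused by the next test |

Our contributions are the following.

1. We prove full abstraction for the corrected bisimilarity (Theorem 4.5). The proof is self-contained and uses no result of [FLS25].
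2. We refute both published inclusions (Propositions 5.1 and 5.2).
3. We show that no change to the network rules alone can rescue the published statement (Proposition 5.3).

**Organization.** Section 2 shows the problem on an example, and Section 3 recalls the calculus. Section 4 defines the equivalences and states the theorem. Section 5 contains the counterexamples, and Section 6 discusses earlier work. Appendix A proves soundness and completeness.

## 2. Stale Views: Motivating Example

Let $\Delta$ be a network with two linked locations. Location $n$ is in its first incarnation and $m$ is in its second, but $n$ still believes $m$ to be in its first. This is the network $\Delta_5$ of the Erlang experiment in [FLS25, Section 7]. Consider

$$S_P=\Delta\triangleright[\mathsf{spawn}\ m.P]^n_1 .$$

The spawn is addressed to the old incarnation of $m$, so it is lost. The published labels let an observer kill and create locations, and cut and restore links. The only way they offer to clear the belief of $n$ is to restart $n$, which stops the spawning process. So $P$ never runs, and $S_{\bar a}$ is bisimilar to $S_{\mathbf 0}$.

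A context can clear the belief directly:

$$S_{\bar a}\parallel[\mathsf{forget}\ m]^n_1\;\to\;\Delta'\triangleright[\mathsf{spawn}\ m.\bar a]^n_1\;\to\;\Delta'\triangleright\langle(m,0):\bar a\rangle^n_1\;\to\;\Delta''\triangleright[\bar a]^m_2 .$$

The output on $a$ is now observable, whereas $S_{\mathbf 0}\parallel[\mathsf{forget}\ m]^n_1$ contains no output at all. Proposition 5.1 gives the formal argument.

## 3. The Calculus

This section restates the definitions of [FLS25].

### 3.1. Names and Notations

Names are channels ($x,a,c,h,t$) or locations ($n,m,k,f$). The special location $\odot$ is never bound and cannot be killed. It can be communicated, so it may be the argument of any primitive. Values are names and integers, and $\iota$ ranges over integer variables.

Terms are well-sorted: a channel determines the number and sorts of the values it carries. Fresh names of every sort are available. Bound names are chosen apart from all other names under discussion, and a name is *public* in a system if it is not restricted there. All our definitions are invariant under sort-preserving permutations of names that fix $\odot$.

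### 3.2. Syntax

Processes, configurations and systems are given by

$$
\begin{aligned}
P,Q::={}&\mathbf 0\ \big|\ \bar x\langle\tilde u\rangle.P\ \big|\ x(\tilde y).P\ \big|\ {!x(\tilde y).P}\ \big|\ \nu w.P\ \big|\ (P\mid Q)\ \big|\ \mathsf{if}\ r=s\ \mathsf{then}\ P\ \mathsf{else}\ Q\\
\big|\ &\mathsf{node}(z,\iota).P\ \big|\ \mathsf{forget}\ n.P\ \big|\ \mathsf{spawn}\ n.P\ \big|\ \mathsf{kill}\ \big|\ \mathsf{create}\ n.P\ \big|\ \mathsf{link}\ n.P\ \big|\ \mathsf{unlink}\ n.P\\
L,N::={}&\mathbf 0\ \big|\ [P]^n_\lambda\ \big|\ \langle(m,\kappa):P\rangle^n_\lambda\ \big|\ L\parallel N\qquad(\lambda\ge1,\ \kappa\ge0)\\
S,R::={}&\nu\tilde w.\,\Delta\triangleright N .
\end{aligned}
$$

Input, $\nu$ and $\mathsf{node}$ are binders, and we omit trailing $\mathbf 0$'s. The *components* of a configuration are its located processes $[P]^n_\lambda$ and its *messages* $\langle(m,\kappa):P\rangle^n_\lambda$. A message has endpoints $n$ and $m$, sender incarnation $\lambda$, target number $\kappa$ and payload $P$.

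A network $\Delta=(\mathcal A,\mathcal L,\mathcal V)$ has three finitely supported parts.

- $\mathcal A(n)\in\mathbb Z$ is the *status* of $n$, with $\mathcal A(\odot)=1$. We say that $n_\lambda$ is *alive* if $\mathcal A(n)=\lambda>0$.
- $\mathcal L$ is a set of undirected links $n\leftrightarrow m$.
- $\mathcal V(n,m)\in\mathbb N$ is the belief of $n$ about $m$, where $0$ means no belief. The *initial view* has belief $1$ about $\odot$ and $0$ about everything else. Locations of status $0$ have the initial view. An update of the single entry $\mathcal V(n,n)$ is void.

All systems are *closed* (no free integer variables) and *well-formed*. The latter means that $\mathcal V(n,m)\le\lvert\mathcal A(m)\rvert$, and that every message $\langle(m,\kappa):P\rangle^n_\lambda$ has $\lambda\le\lvert\mathcal A(n)\rvert$ and $\kappa\le\lvert\mathcal A(m)\rvert$.

We write $\mathcal A_S$ for the status function of $S$ on public names. We write $S\parallel L$ for $S$ with the components of $L$ added, without capture.

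### 3.3. Reduction Semantics

Systems are taken up to structural congruence. Thus a configuration is a multiset of components, and restrictions can be renamed, permuted and dropped when unused.

A reduction $S\to S'$ rewrites one or two *acting* components and may update the network. Below, $[P]$ abbreviates $[P]^n_\lambda$, and a located process acts only if $n_\lambda$ is alive. The *local* rules leave the network unchanged:

$$
\begin{gathered}
[P\mid Q]\to[P]\parallel[Q],\qquad [!x(\tilde y).P]\to[x(\tilde y).(P\mid{!x(\tilde y).P})],\\
[\bar x\langle\tilde u\rangle.Q]\parallel[x(\tilde y).P]\to[Q]\parallel[P\{\tilde u/\tilde y\}],\qquad[\mathsf{node}(z,\iota).P]\to[P\{n,\lambda/z,\iota\}].
\end{gathered}
$$

Two further local rules say that a conditional selects its branch, and that $[\nu w.P]$ becomes $[P]$ with $w$ fresh and restricted at top level. In the remaining rules, "linked" means $n\leftrightarrow m\in\mathcal L$.

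| Rule | Component | Condition | Becomes | Update |
|---|---|---|---|---|
| link | $[\mathsf{link}\ m.P]$ | not linked | $[P]$ | add $n\leftrightarrow m$ |
| unlink | $[\mathsf{unlink}\ m.P]$ | linked | $[P]$ | remove $n\leftrightarrow m$ |
| forget | $[\mathsf{forget}\ m.P]$ | | $[P]$ | $\mathcal V(n,m):=0$ |
| kill | $[\mathsf{kill}]$ | $n\ne\odot$ | $\mathbf 0$ | $\mathcal A(n):=-\lambda$ |
| create-s | $[\mathsf{create}\ m.P]$ | $\mathcal A(m)=-\kappa\le0$ | $[P]^m_{\kappa+1}$ | $\mathcal A(m):=\kappa+1$; $m$ gets the initial view |
| create-f | $[\mathsf{create}\ m.P]$ | $\mathcal A(m)>0$ | $\mathbf 0$ | |
| spawn-l | $[\mathsf{spawn}\ n.P]$ | | $[P]$ | |
| spawn-c-s | $[\mathsf{spawn}\ m.P]$ | $m\neq n$, linked | $\langle(m,\mathcal V(n,m)):P\rangle^n_\lambda$ | |
| spawn-c-f | $[\mathsf{spawn}\ m.P]$ | $m\ne n$, not linked | $\mathbf 0$ | $\mathcal V(n,m):=0$ |
| spawn-s | $\langle(m,\kappa):P\rangle^n_\lambda$ | linked, $\mathcal A(m)>0$, $\kappa\in\{0,\mathcal A(m)\}$ and $\mathcal V(m,n)\le\lambda$ | $[P]^m_{\mathcal A(m)}$ | $\mathcal V(m,n):=\lambda$ |
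| spawn-f | $\langle(m,\kappa):P\rangle^n_\lambda$ | not linked, or $\kappa\notin\{0,\mathcal A(m)\}$, or $\mathcal V(m,n)>\lambda$ | $\mathbf 0$ | $\mathcal V(n,m):=0$ |

We write $\Rightarrow$ for $\to^*$. By inspection, reductions preserve well-formedness and create no free names. They are also **monotone**: a status can only advance in the order $\prec$ of Section 1.

We identify systems up to two garbage laws as well.

- **(G1)** A component $[\mathbf 0]^n_\lambda$ may be deleted.
- **(G2)** A restricted name that occurs in no component may be deleted, together with the network entries that mention it.

These laws affect none of the equivalences below. A rule reads only the network entries indexed by names in its acting components or its label. So systems that differ by these laws have the same observations and matching transitions, in every context.

## 4. Behavioral Theory

### 4.1. Weak Barbed Congruence

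A system has the barb $x@n_\lambda$ if it has a component $[\bar x\langle\tilde u\rangle.P]^n_\lambda$ with $x,n$ public and $n_\lambda$ alive. A *context* has the form $\nu\tilde w.(\,\cdot\parallel L)$ with $L$ closed.

**Definition 4.1 (Weak Barbed Congruence).** A symmetric relation $\mathcal R$ is *barbed* if $S\,\mathcal R\,R$ implies the following.

1. Every barb of $S$ is a barb of some $R'$ with $R\Rightarrow R'$.
2. If $S\to S'$, then $R\Rightarrow R'$ for some $R'$ with $S'\,\mathcal R\,R'$.
3. $C[S]\,\mathcal R\,C[R]$ for every context $C$ that makes both systems well-formed.

*Weak barbed congruence* $\cong$ is the largest barbed equivalence.

**Lemma 4.2 (Barbed Relations Preserve Statuses).** If $\mathcal R$ is barbed and $S\,\mathcal R\,R$, then $\mathcal A_S=\mathcal A_R$.

*Proof.* Otherwise, by symmetry, $\mathcal A_S(n)\prec\mathcal A_R(n)$ for some $n$. Let $t$ be fresh. If $\mathcal A_S(n)=\lambda>0$, add $[\bar t]^n_\lambda$ to both systems. If $\mathcal A_S(n)=1-\lambda\le0$, add $[\mathsf{create}\ n.\bar t]^\odot_1$. In either case the first system can reach the barb $t@n_\lambda$. The second could do so only by passing through the status $\mathcal A_S(n)$, which monotonicity forbids. ∎

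Related systems therefore accept the same contexts, so the reflexive and transitive closure of a barbed relation is barbed. Hence *every barbed relation is contained in* $\cong$.

### 4.2. A Labeled Transition Semantics

The free names of a label are always public. We keep the following published transitions.

- **Silent.** $S\xrightarrow{\tau}S'$ when $S\to S'$.
- **Input.** The label $x(\tilde u)@n_\lambda$ turns a live component $[x(\tilde y).P]^n_\lambda$ into $[P\{\tilde u/\tilde y\}]^n_\lambda$.
- **Output.** The label $\nu\tilde v.\bar x\langle\tilde u\rangle@n_\lambda$ turns a live component $[\bar x\langle\tilde u\rangle.P]^n_\lambda$ into $[P]^n_\lambda$. Here $\tilde v$ lists the restricted names in $\tilde u$. They are *extruded*, that is, their restrictions are removed.
- **Network.** The labels $\oplus n_\lambda\mapsto m$, $\ominus n_\lambda\mapsto m$ and $\mathsf{kill}(n,\lambda)$ have the conditions and updates of link, unlink and kill at a live $n_\lambda$. The label $\mathsf{create}(m,\kappa+1)$ requires $\mathcal A(m)=-\kappa\le 0$ and has the update of create-s. These labels leave the configuration unchanged.

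The published system has one more transition, which we drop.

- **View.** $S\xrightarrow{n_\lambda\succ m}S$ when $n_\lambda$ is alive and $\mathcal V(n,m)\in\{0,\mathcal A(m)\}$.

In [FLS25] these transitions are generated by inference rules. Restrictions occur only at top level, so a derivation there consists of one axiom, or of an input and an output joined by L-SYNC, together with idle components and restrictions. Conversely, any choice of acting components yields such a derivation. The two presentations thus agree. (We read L-RES$_O$ as the usual opening rule. We give L-KILL-EXT and L-SPAWN-S the side conditions of kill and spawn-s, without which their targets need not be systems.)

In place of the view transition we add three rules. In the last two, $t$ is a nullary channel called the *trigger*.

- **Forget.** The label $\mathsf{forget}(n_\lambda,m)$ requires $n_\lambda$ alive and sets $\mathcal V(n,m):=0$.
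- **Spawn injection.** $S\xrightarrow{+M}S\parallel M$ for $M=[\mathsf{spawn}\ m.\bar t]^n_\lambda$ with $n_\lambda$ alive.
- **Message injection.** $S\xrightarrow{+M}S\parallel M$ for $M=\langle(m,\kappa):\bar t\rangle^n_\lambda$ with $S\parallel M$ well-formed.

All transitions are monotone. We write $\overset{\alpha}{\Rightarrow}$ for $\Rightarrow\xrightarrow{\alpha}\Rightarrow$ if $\alpha\neq\tau$, and for $\Rightarrow$ if $\alpha=\tau$.

### 4.3. Full Abstraction

Let $E$ be a finite set of names, to be thought of as those extruded so far, and let $\mathrm{ex}(\alpha)$ be the set of names extruded by $\alpha$. A label is *admissible* for $(S,R,E)$ if it satisfies two conditions:

- its extruded names and its trigger, if any, are fresh for $S$, $R$ and $E$;
- it does not inject a message with an endpoint in $E$.

The second condition reflects that a context which learns a location by communication can run code there, but cannot forge messages from its past.

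**Definition 4.3 (Weak Bisimilarity).** A family $(\mathcal R_E)_E$ of symmetric relations is a *bisimulation* if, whenever $S\,\mathcal R_E\,R$ and $S\xrightarrow{\alpha}S'$ with $\alpha$ admissible, there is an *answer* $R\overset{\alpha}{\Rightarrow}R'$ with $S'\,\mathcal R_{E\cup\mathrm{ex}(\alpha)}\,R'$. The largest bisimulation is $(\approx_E)_E$, and $\approx$ denotes $\approx_\emptyset$.

**Lemma 4.4 (Bisimulations Preserve Statuses).** Suppose that every $\mathsf{forget}$ or $\mathsf{create}$ label of either of $S$, $R$ can be performed weakly by the other. Then $\mathcal A_S=\mathcal A_R$. In particular this holds if $S\approx_ER$.

*Proof.* Suppose $\mathcal A_S(n)\prec\mathcal A_R(n)$. Then $S$ can perform $\mathsf{forget}(n_\lambda,n)$ or $\mathsf{create}(n,\lambda)$ for a suitable $\lambda$. That label requires the status $\mathcal A_S(n)$, which $R$ has already passed. ∎

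**Theorem 4.5 (Full Abstraction).** For all closed well-formed systems, $S\cong R$ if and only if $S\approx R$.

*Proof.* For soundness, we place bisimilar systems in a common context and show that every step of the context can be reproduced on the other side (Proposition A.2). For completeness, we hide the extruded names behind an output at a fresh location. A probe consumes this output, performs the required action, and recreates the output at another fresh location (Proposition A.4). ∎

The index $E$ is needed only because contexts may contain messages, as they do in [FLS25, Appendix B].

**Corollary 4.6.** If contexts are required to be free of messages, weak barbed congruence coincides with ordinary weak bisimilarity for our transitions without message injection.

*Proof.* In Appendix A, message injection is used only for contexts that contain a message, and such contexts are used only for message injection. Once both are removed, $E$ merely constrains the choice of fresh names. This is immaterial, by invariance under permutations. ∎

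## 5. Behavioral Theory in Action

We now show why the corrections are needed. *Published bisimilarity* is ordinary weak bisimilarity for the transitions of [FLS25], including the view transition. Network entries that we do not mention have their initial values.

**Proposition 5.1 (Published Bisimilarity Is Unsound).** The systems $S_{\bar a}$ and $S_{\mathbf 0}$ of Section 2 are bisimilar in the published sense, even strongly, but $S_{\bar a}\not\cong S_{\mathbf 0}$.

*Proof.* Section 2 gives a separating context. For bisimilarity, call a network *stale* if $\lvert\mathcal A(m)\rvert\ge2$, and either $1\prec\mathcal A(n)$ or $\mathcal A(n)=\mathcal V(n,m)=1$. The network $\Delta$ is stale. The published network transitions preserve staleness: the only one that changes the view of $n$ is the creation of $n$, which leaves its status beyond $1$.

Take the identity together with the following pairs, for all stale $\Gamma$:

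$$\big(\Gamma\triangleright[\mathsf{spawn}\ m.\bar a]^n_1,\ \ \Gamma\triangleright[\mathsf{spawn}\ m.\mathbf 0]^n_1\big),\qquad\big(\Gamma\triangleright\langle(m,1):\bar a\rangle^n_1,\ \ \Gamma\triangleright\langle(m,1):\mathbf 0\rangle^n_1\big).$$

In these pairs the network and view transitions agree, and there is no input or output. Rule spawn-c-s leads from a pair of the first kind to one of the second. Rules spawn-c-f and spawn-f lead to identical systems. Rule spawn-s never applies, because $1\notin\{0,\mathcal A(m)\}$. So we have a strong bisimulation. ∎

The gap in [FLS25, Appendix C.1] is in the proof that bisimilarity is a system congruence, in the case of a silent step of the context (rule L-PAR$_R$). Such a step can change a view, and no published label accounts for the change.

**Proposition 5.2 (Published Bisimilarity Is Incomplete).** Some barbed congruent systems are not bisimilar in the published sense.

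*Proof.* For $i=0,1$, let $\Gamma_i$ have $\mathcal A(m)=2$, no links, and $\mathcal V(\odot,m)=i$. Put

$$Q=\mathsf{unlink}\ m.\mathsf{link}\ m.\mathsf{forget}\ m,\qquad D_i=\nu c.\,\Gamma_i\triangleright[\bar c]^\odot_1\parallel[!c().(Q\mid\bar c)]^\odot_1 .$$

The components containing $c$ form a *generator*. From each of its states it can emit one copy of $[Q]^\odot_1$ and return to that state.

The system $D_0$ can perform $\odot_1\succ m$. In $D_1$ every copy of $Q$ is blocked by the missing link, so the belief stays $1$ and this label cannot be answered.

To see that $D_0\cong D_1$, consider systems that contain the generator on its private channel and have $\lvert\mathcal A(m)\rvert\ge2$. Relate two of them if they coincide up to

- (a) exchanging the values $0$ and $1$ of $\mathcal V(\odot,m)$;
- (b) exchanging components $[\mathsf{forget}\ m]^\odot_1$ and $\langle(m,1):P\rangle^\odot_1$, for any $P$.

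This relation preserves barbs and is closed under contexts. The components in (b) behave alike: each has a single step, always enabled, which removes it and sets $\mathcal V(\odot,m):=0$. Rules spawn-s and spawn-f compare beliefs with some $\lambda\ge1$, so they do not see (a).

The only step that cannot simply be copied is spawn-c-s from $\odot$ to $m$ when the two beliefs differ. The link is then present, and the answering system emits a copy of $Q$.

- If the moving system has belief $0$, the other runs $Q$ to its end and then takes the same step.
- If the moving system has belief $1$, the other runs $\mathsf{unlink}$, discards its spawn by spawn-c-f, and runs $\mathsf{link}$. The remaining $[\mathsf{forget}\ m]^\odot_1$ matches the new message by (b).

So the relation is barbed. ∎

**Proposition 5.3 (Extruded Names Must Be Remembered).** Take any labeled transition system on DπFR systems whose silent and output transitions are the published ones. Its ordinary weak bisimilarity differs from $\cong$.

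*Proof.* For $i=1,2$, let $\Theta_i$ have $\mathcal A(n)=1$, $\mathcal A(k)=3$, the link $n\leftrightarrow k$, and $\mathcal V(n,k)=i$. Put

$$U_i=\Theta_i\triangleright\mathbf 0,\qquad W_i=\nu k.\,\Theta_i\triangleright[\bar a\langle k\rangle]^n_1 .$$

The message $\langle(n,1):\bar t\rangle^k_1$ can be delivered in $U_1$ and can only be discarded in $U_2$. Hence $U_1\not\cong U_2$.

On the other hand, $W_1\cong W_2$. Consider systems in which $k$ is restricted, $\lvert\mathcal A(k)\rvert\ge3$, and every message from $k$ has sender incarnation at least $3$. Relate two of them if they coincide up to exchanging $1$ and $2$ in beliefs about $k$ and in target numbers of messages to $k$. Such a belief is only copied into a target number or compared with a sender incarnation. As target numbers, both $1$ and $2$ lie outside $\{0,\mathcal A(k)\}$. So every rule treats the two values alike. Contexts cannot mention $k$, and the relation is therefore barbed.

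Finally, $W_1$ outputs $k$ and becomes $U_1$, and the only answer of $W_2$ leads to $U_2$. If bisimilarity were equal to $\cong$, we would get $U_1\cong U_2$. ∎

## 6. Related Work and Conclusion

The calculus, its congruence and all the labels we keep are due to Fabbretti, Lanese and Stefani [FLS25]. We know of no earlier correction or alternative proof of their theorem. They build on Francalanza and Hennessy [FH08], who use labels for failures caused by the observer and keep track of what the observer knows. Barbs come from Milner and Sangiorgi [MS92], and the reduction-closed form of the congruence from Honda and Yoshida [HY95].

Several of our tools are borrowed. Transitions that add a message to a system are due to Honda and Tokoro [HT91]; see also [ACS98]. Triggers are due to Sangiorgi [San93]. Our soundness proof substitutes processes back for triggers, and is closest to the merge construction of Jeffrey and Rathke [JR05].

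Completeness is usually proved by defining a test for each action and then applying an extrusion lemma [JR05, Hen07]. Keeping the extruded names on a fresh output inside the candidate relation is also a known device; see for instance [Ama07]. The tests of [FLS25] already create a fresh location, as a place to display barbs. Our simplification is that, by Lemma 4.2, the creation itself certifies the test, and the new location can host the next one.

The correction has a cost: injections enlarge the bisimulations one must exhibit. Equivalences established with the published bisimilarity need to be checked again, and we have not done this for the examples of [FLS25]. Up-to techniques that limit the number of pending injections would help with that task.

## Appendix A. Full Abstraction

### A.1. Soundness

**Definition A.1 (Split).** A *split* consists of systems $S\approx_ER$, a closed configuration $L$, names $\tilde w\supseteq E$, and a finite map $\sigma$ from nullary channels, its *triggers*, to closed processes. It must satisfy two conditions.

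- (a) No message of $L$ has an endpoint in $E$.
- (b) Triggers do not occur in $\tilde w$, in $L$ or in the range of $\sigma$. In $S$ and $R$ they occur only as the $t$ in components $[\mathsf{spawn}\ m.\bar t]^n_\lambda$, $\langle(m,\kappa):\bar t\rangle^n_\lambda$ or $[\bar t]^m_\kappa$, with $m$ public.

Its two *sides*, which must be well-formed, are

$$X=\nu\tilde w.(S\sigma\parallel L),\qquad Y=\nu\tilde w.(R\sigma\parallel L),$$

where applying $\sigma$ replaces each $\bar t$ by $\sigma(t)$.

**Proposition A.2 (Soundness).** If $S\approx R$, then $S\cong R$.

*Proof.* Let $\mathcal C$ relate the two sides of every split. It is symmetric, and it contains $\approx$ (take $L$, $\tilde w$ and $\sigma$ empty). We show that it is barbed.

Nothing inputs on a trigger, and the spawn rules do not inspect payloads. So the silent steps of $R$ preserve (b) and can be replayed inside $Y$. To replay a whole answer

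$$R\Rightarrow R_1\xrightarrow{\alpha}R_2\Rightarrow R',$$

we therefore only have to account for its middle step.

*Two ways to change a split.* Each of the following operations leaves $X$ unchanged and replaces $Y$ by some $Y'$ with $Y\Rightarrow Y'$.

- *Release.* Suppose $S$ has a live component $[\bar t]^m_\kappa$ with $t$ a trigger. Let $S$ output on $t$, let $R$ answer, and add $[\sigma(t)]^m_\kappa$ to $L$. By (b) and (G1), the middle step of the answer removes a component $[\bar t]^m_\kappa$, which stands for exactly the component added to $L$.
- *Delegate.* Suppose $L$ contains a message, or a spawn at a live location, with payload $P$. Let $M$ be this component with $P$ replaced by $\bar t$, for a fresh $t$. The label $+M$ is admissible by (a). Let $S$ perform it, let $R$ answer, remove the component from $L$, and set $\sigma(t)=P$. The middle step adds $M$, which stands for exactly the component removed from $L$.

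*Reductions.* Let $X\to X'$. Release every acting component that comes from a component $[\bar t]^m_\kappa$ of $S$ with $t$ a trigger. Then delegate the acting component if it is a spawn or a message in $L$. Four cases remain, and each ends in a split whose left side is $X'$.

1. *All acting components come from $S$.* The step comes from a reduction of $S$, and we replay the answer of $R$.
2. *They all lie in $L$, and the rule is local or create-f.* The step depends only on statuses, and $\mathcal A_S=\mathcal A_R$ by Lemma 4.4. So $Y$ takes the same step. A newly generated name is added to $\tilde w$.
3. *The acting component lies in $L$, at $n_\lambda$, and the rule is link, unlink, forget, kill or create-s.* Then $S\xrightarrow{\alpha}S'$ for the corresponding label. We replay the answer, and the same component of $L$ performs the middle step. The label guarantees that this step is enabled, except that a $\mathsf{create}$ label does not say that the creator $n_\lambda$ is alive. In that case Lemma 4.4 gives $\mathcal A_R(n)=\lambda=\mathcal A_{R'}(n)$, so $\mathcal A_{R_1}(n)=\lambda$ by monotonicity.
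4. *A component of $S$ communicates with one of $L$.* Then $S$ performs an input or an output, whose label contains no trigger by (b). We replay the answer, with the same component of $L$ as partner in the middle step. Extruded names are chosen fresh and added to both $E$ and $\tilde w$. Their freshness preserves (a).

No case creates a message in $L$, so (a) is maintained.

*Barbs.* After a release if necessary, a barb of $X$ comes either from $L$ or from an output of $S$ on a channel that is not a trigger. In the first case $Y$ has the barb, by Lemma 4.4. In the second, $R$ answers the output, so a reduct of $Y$ has the barb.

*Contexts.* Given $\nu\tilde z.(\,\cdot\parallel L')$, rename $\tilde w$ and the triggers apart from it. Then add $L'$ to $L$ and $\tilde z$ to $\tilde w$. Condition (a) still holds, because $L'$ mentions no name of $E$. ∎

### A.2. Completeness

Let $\tilde e$ enumerate $E$, and let the channel $h$ and the location $f$ be fresh. Write $S^f$ for $S$ with $\mathcal A(f):=1$, and put

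$$H^{h,f}_{\tilde e}(S)=\nu\tilde e.\big(S^f\parallel[\bar h\langle\tilde e\rangle]^f_1\big).$$

Define $S\,\mathcal R_E\,R$ to hold when $H^{h,f}_{\tilde e}(S)\cong H^{h,f}_{\tilde e}(R)$ for some such $\tilde e,h,f$. Any other fresh $h,f$ then serve equally well. In this subsection we also allow an auxiliary label $+[\mathsf{kill}]^n_\lambda$, which adds that component when $n_\lambda$ is alive.

**Lemma A.3 (Probing).** Let $S\,\mathcal R_E\,R$ and $S\xrightarrow{\alpha}S'$, where $\alpha$ is admissible and is not of the form $\mathsf{kill}(n,\lambda)$. Then $R\overset{\alpha}{\Rightarrow}R'$ for some $R'$ with $S'\,\mathcal R_{E\cup\mathrm{ex}(\alpha)}\,R'$.

*Proof.* Let $\tilde v$ be the names extruded by $\alpha$, and choose $h,f,h',f'$ fresh. Write $H$ for $H^{h,f}_{\tilde e}$ and $H'$ for $H^{h',f'}_{\tilde e,\tilde v}$.

If $\alpha=\tau$, use reduction closure. Since $h$ and $f$ do not occur in $R$, every reduct of $H(R)$ has the form $H(R')$ with $R\Rightarrow R'$.

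If $\alpha$ injects a message $M$, then $M$ mentions no name of $E$. So $H(S\parallel M)=H(S)\parallel M\cong H(R)\parallel M=H(R\parallel M)$, where well-formedness on the right follows from Lemma 4.2. Take $R'=R\parallel M$.

*The probe.* For all other labels, put

$$
\begin{aligned}
K&=\mathsf{create}\ f'.\overline{h'}\langle\tilde e,\tilde v\rangle,\\
T&=h(\tilde e).\,\mathsf{link}\ n.\,\mathsf{spawn}\ n.\,\mathsf{node}(z,\iota).\,\mathsf{if}\ \iota=\lambda\ \mathsf{then}\ B\ \mathsf{else}\ \mathbf 0,
\end{aligned}
$$

where $B$ is as follows.

| $\alpha$ | $B$ |
|---|---|
| $x(\tilde u)@n_\lambda$ | $\bar x\langle\tilde u\rangle.K$ |
| $\nu\tilde v.\bar x\langle\tilde u\rangle@n_\lambda$ | $x(\tilde y).\mathit{check}.K$ |
| $\oplus n_\lambda\mapsto m$ | $\mathsf{link}\ m.K$ |
| $\ominus n_\lambda\mapsto m$ | $\mathsf{unlink}\ m.K$ |
| $\mathsf{forget}(n_\lambda,m)$ | $\mathsf{forget}\ m.K$ |
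| $+[P]^n_\lambda$ | $P\mid K$ |
| $\mathsf{create}(n,\lambda)$ | $K$ |

In the last row, $\mathsf{link}\ n.\mathsf{spawn}\ n$ is replaced in $T$ by $\mathsf{create}\ n$, and this is the *key step* of the probe. In the other rows the key step is the first step of $B$.

In the output row, each $v\in\tilde v$ is replaced in $K$ by some $y_i$ with $u_i=v$. The prefix $\mathit{check}$ is a finite chain of conditionals that stops unless all of the following hold:

- $y_i=u_i$ whenever $u_i\notin\tilde v$;
- $y_i$ differs from $\odot$ and from every free name of $R$ whenever $u_i\in\tilde v$;
- for $u_i,u_j\in\tilde v$, we have $y_i=y_j$ exactly when $u_i=u_j$.

The tuple $\tilde u$ passes this check. Since reductions create no free names, a tuple sent by a reduct of $R$ passes only if it equals $\tilde u$ up to renaming of the extruded names.

The input on $h$ binds the names $\tilde e$ in $T$. So $C=\nu f.(\,\cdot\parallel[T]^f_1)$ is a context for $H(S)$ and $H(R)$, and $C[H(S)]\cong C[H(R)]$.

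*Running the probe on $S$.* The probe receives $\tilde e$ and moves to $n_\lambda$. In the last row it does so by creating $n$. In the other rows the move succeeds because $f$ is fresh: it has no links, it has the initial view, and $\mathcal V(n,f)=0$. The key step has the effect of $\alpha$, and then $K$ runs. Laws (G1) and (G2) now erase $f$, so

$$C[H(S)]\Rightarrow H'(S').$$

*Running the probe on $R$.* By reduction closure, $C[H(R)]\Rightarrow Z$ with $H'(S')\cong Z$. Lemma 4.2 gives $\mathcal A_Z(f')=1$. The name $f'$ occurs only in $K$, so the probe has run to its end.

The names $h,f,h',f'$ are never passed to the components of $R$. Counting an injected $[P]^n_\lambda$ among those components, the run therefore consists of

1. reductions of the components of $R$;
2. the key step, which acts on $R$ as a transition labeled exactly $\alpha$, by the test on $\iota$ and by $\mathit{check}$;
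3. other steps of the probe, which involve no component of $R$ and write only network entries that mention $f$ or $f'$.

The reductions in 1 and the transition in 2 do not read those entries. Omitting the steps in 3 thus gives $R\overset{\alpha}{\Rightarrow}R'$, and erasing $f$ gives $Z=H'(R')$. Hence $H'(S')\cong H'(R')$, as required. ∎

**Proposition A.4 (Completeness).** If $S\cong R$, then $S\approx R$.

*Proof.* We first show that $(\mathcal R_E)_E$ is a bisimulation. By Lemmas A.3 and 4.4, systems related by $\mathcal R_E$ have equal statuses, and only $\mathsf{kill}$ labels remain to be answered.

Let $S\,\mathcal R_E\,R$ and $S\xrightarrow{\mathsf{kill}(n,\lambda)}S'$, and put $M=[\mathsf{kill}]^n_\lambda$. Then $S\xrightarrow{+M}S\parallel M\to S'$. Two uses of Lemma A.3 give

$$R\Rightarrow R_1,\qquad R_1\parallel M\Rightarrow R',\qquad S'\,\mathcal R_E\,R',$$

with $n_\lambda$ alive in $R_1$. Since $\mathcal A_{R'}(n)=\mathcal A_{S'}(n)=-\lambda$, some step of the second run kills $n_\lambda$. It is the first step to consume a copy of $M$, and as copies are identical we may take it to consume the added one. Omitting that copy and replacing this step by the label $\mathsf{kill}(n,\lambda)$ gives the required answer from $R$ to $R'$.

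Now let $S\cong R$, and add $[\mathsf{create}\ f.\bar h]^\odot_1$ to both systems, with $h,f$ fresh. Write $H$ for $H^{h,f}_{\tilde e}$ with $\tilde e$ empty. The first system reduces to $H(S)$, so the second reduces to some $Z\cong H(S)$. By Lemma 4.2, $f$ has been created in $Z$. Hence $Z=H(R_0)$ with $R\Rightarrow R_0$, and $S\,\mathcal R_\emptyset\,R_0$.

Every admissible transition of $S$ is therefore answered by $R_0$, and so by $R$, with results related by the family $(\mathcal R_E)_E$. As $\cong$ is symmetric, adding it to $\mathcal R_\emptyset$ still gives a bisimulation. Thus $S\approx R$. ∎
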